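\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Conservation laws with rough fluxes: the regularity threshold]{Scalar conservation laws with rough spatially dependent fluxes: the regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how smooth the flux must be for $du+\dv A(x,u)\circ dW=0$ to be well posed in $\R^N$ when $W$ is a single continuous path. If $W\in C^{0,\alpha}$ with $0<\alpha\le 1/2$, pathwise entropy solutions exist, contract in $L^1$ and depend continuously on the path as soon as $A\in C^{2,\beta}$ with $\beta>1-2\alpha$. A $C^2$ flux is enough if $\alpha>1/2$, and also for almost every Brownian path. A $C^{2,1}$ flux is enough for every continuous path. The exponent is optimal for $N\ge3$: for each $\alpha\in[0,1/2)$ we construct a path in $C^{0,\alpha}$ and a flux, of class $C^{2,\beta}$ for all $\beta<1-2\alpha$, for which uniqueness fails.
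\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{scl}
\begin{cases}
du+\dv A(x,u)\circ dW=0&\text{in }\R^N\times(0,\infty),\\
u=u^0&\text{on }\R^N\times\{0\},
\end{cases}
\end{equation}
where $u^0\in(L^1\cap L^\infty)(\R^N)$, $W\in C([0,\infty);\R)$ and $W(0)=0$.

Lions, Perthame and Souganidis gave a meaning to \eqref{scl} by testing its kinetic form with functions that move along the characteristics. They treated fluxes independent of $x$ in \cite{LPS13} and the general case in \cite{LPS14}. The main theorem of \cite{LPS14} asserts uniqueness and $L^1$-contraction for every continuous path, provided that $A\in C^2$, that $a=\p_uA$ and $b=\dv_xA$ have bounded gradients, and that $b(\cdot,0)=0$. The last step of its proof, however, uses a Lipschitz bound for a first derivative of the characteristics. This requires one more derivative of the flux.

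Later results allow several paths and assume smoother fluxes. Gess and Souganidis \cite{GS} treat $\alpha$-H\"older geometric rough paths with $a,b\in{\rm Lip}^{\gamma+2}$, $\gamma>1/\alpha$. Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT} lower this to $a,b\in W^{3,\infty}$ for rough paths of finite $p$-variation, $p<3$. For related parabolic equations with Brownian noise, the It\^o theory of Dareiotis and Gess \cite{DG} uses three derivatives of the flux.

We show that, for a single path, the regularity needed is governed by the line
\[
A\in C^{3-2\alpha},\qquad W\in C^{0,\alpha},\qquad 0\le\alpha\le1/2 .
\]
There are three results.
\begin{itemize}
\item Above this line \eqref{scl} is well posed (Theorem \ref{main}). The actual hypothesis is an integral condition that couples the modulus of continuity of $D^2A$ with the number of oscillations of $W$. The condition $b(\cdot,0)=0$ is relaxed to $b(\cdot,0)\in L^1$.
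\item For almost every Brownian path \eqref{scl} is well posed with $A$ merely in $C^2$ (Theorem \ref{brown}). The exceptional set does not depend on $u^0$, and solutions are not assumed to be adapted.
\item Below the line uniqueness fails when $N\ge3$ (Theorem \ref{counter}). In particular the additional derivative mentioned above cannot be dispensed with: Theorem 4.1 of \cite{LPS14}, as stated in the arXiv version, is false in these dimensions.
\end{itemize}
For $0<\alpha<1/2$ the positive and negative results differ by a power of a logarithm in the modulus of $D^2A$. We do not decide what happens exactly on the line for general paths in $C^{0,\alpha}$, $0<\alpha\le1/2$, nor whether the threshold is the same for $N\le2$.

A trade-off of the same kind, with exponent $2-2\alpha$, was found by Lions, Seeger and Souganidis \cite{LSS} for pathwise Hamilton--Jacobi equations without $x$-dependence. Their method is interpolation, and they point out that its use for $x$-dependent problems is open.

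We keep from \cite{LPS14} the doubling of variables along characteristics and the method for the a priori bounds, and from \cite{Pe,GS} the use of generalized solutions. The new point in Theorem \ref{main} is that each increment of the path is assigned its own mollification of the flux, chosen according to the height of the excursion that the increment opens or closes. Matching increments then cancel exactly. These heights are the ones used to trim the tree coded by a path; see Picard \cite{Pi}. Theorem \ref{brown} rests on a variational form of the mollified energy, which behaves well under conditional expectation.

The counterexample mixes the datum to infinitely fine scales and then unmixes it, as in Depauw \cite{De} and De Lellis and Giri \cite{DLG}. Here the characteristics are of class $C^1$ and cannot mix. The mixing is done by shocks, which average the solution along a slowly turning family of curves. This resembles the slowly rotating projections in Hundal's example \cite{Hu}.

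\subsection*{Organization of the paper}
Section \ref{sec:def} contains the assumptions and definitions, and Section \ref{sec:tech} the technical lemmas. The well-posedness theorems are stated in Section \ref{sec:wp}, where the deterministic one is proved. Brownian paths are treated in Section \ref{sec:bm}, and the counterexample is built in Section \ref{sec:cex}.

\section{The kinetic equation and the notion of solution}\label{sec:def}

\subsection*{Assumptions}
Let $d=N+1$ and $z=(x,\xi)\in\R^d$. With a flux $R$ we associate the divergence free field $V_R=(\p_\xi R,-\dv_xR)$, and we write $V=V_A=(a,-b)$. Throughout we assume
\begin{equation}\label{H}
A\in C^2(\R^d;\R^N),\qquad DV\in L^\infty(\R^d),\qquad b(\cdot,0)\in L^1(\R^N).
\end{equation}
The flow $\Phi_s$ of $V$ consists of volume preserving $C^1$ diffeomorphisms, and $\|D\Phi_s-I\|_\infty\le e^{C|s|}-1$. We fix $\tau\in(0,1]$ such that $\|D\Phi_s-I\|_\infty\le1/2$ for $|s|\le\tau$.

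Since $b(\cdot,0)$ is Lipschitz and integrable, it is bounded. Hence $|b|\le C(1+|\xi|)$, and in bounded time the flow maps each strip $\{|\xi|\le M\}$ into another such strip. With $f_\circ=\ind{\xi<0}$ we also have
\begin{equation}\label{half}
\|f_\circ\circ\Phi_s-f_\circ\circ\Phi_{s'}\|_1\le|s-s'|\,\|b(\cdot,0)\|_1 .
\end{equation}
Indeed, a trajectory along which $f_\circ$ changes must meet $\{\xi=0\}$, and the map $(x,r)\mapsto\Phi_{-r}(x,0)$ has Jacobian $|b(x,0)|$.

\subsection*{Pathwise solutions}
For a measurable $f:\R^d\to[0,1]$ set
\[
[f]=\|f-f_\circ\|_1+\inf\{M\ge0:\ f=f_\circ\text{ a.e. on }\{|\xi|>M\}\},\qquad \D(f)=\int f(1-f)\,dz,
\]
and let $\mathcal X$ be the set of those $f$ with $[f]<\infty$. We call $f$ \emph{monotone} if it is nonincreasing in $\xi$. A monotone $f\in\mathcal X$ has $\D(f)=0$ exactly when $f=\ind{\xi<u(x)}$ with $u\in L^1\cap L^\infty$. For a test function $\rho$ we write $\rho_t=\rho\circ\Phi_{-W(t)}$.

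\begin{definition}\label{def}
A kinetic pair with datum $f^0\in\mathcal X$ consists of a family $(f_t)_{t\ge0}$ in $\mathcal X$, with $[f_t]$ locally bounded, and a nonnegative measure $m$ on $[0,\infty)\times\R^d$, finite on each $[0,T]\times\R^d$, such that
\begin{equation}\label{kin}
\int f_t\rho_t\,dz=\int f^0\rho\,dz-\int_{[0,t]\times\R^d}\p_\xi\rho_r\,dm(r,z)\qquad\text{for all }t\ge0,\ \rho\in C_c^1(\R^d).
\end{equation}
It is a generalized solution if $f^0$ and all the $f_t$ are monotone. If $f^0=\ind{\xi<u^0(x)}$ and $f_t=\ind{\xi<u(x,t)}$, then $u$ is a pathwise entropy solution of \eqref{scl}.
\end{definition}

By \eqref{kin}, $f_t$ is weak-$\star$ right continuous and has left limits $f_{t-}$. If \eqref{kin} is known only for almost every $t$, taking right limits gives a version for which it always holds. When $b(\cdot,0)=0$ the function $f_\circ$ is invariant under the flow, and \eqref{kin} is the identity imposed in \cite{LPS14} on $\chi=f-f_\circ$.

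We abbreviate $m(I\times\R^d)$ to $m(I)$. Whenever $[0,T]$ is cut into intervals $(s,t]$, the first one is understood to start at $s=0-$. This means that it contains $0$ and that $f_s=f^0$.

\begin{definition}\label{wp}
Problem \eqref{scl} is well posed for the pair $(A,W)$ if the following hold.
\begin{enumerate}
\item[(i)] For each $u^0\in L^1\cap L^\infty$ there is exactly one generalized solution with datum $\ind{\xi<u^0}$. It is a pathwise entropy solution, and $u\in C([0,\infty);L^1)$.
\item[(ii)] For any two such solutions, $t\mapsto\|(u_1-u_2)^+(\cdot,t)\|_1$ is nonincreasing.
\item[(iii)] If $W^n\to W$ locally uniformly and $u^n$ is any pathwise entropy solution with path $W^n$ and datum $u^0$, then $u^n\to u$ in $C([0,T];L^1)$ for every $T$.
\end{enumerate}
\end{definition}

\section{Some technical lemmas}\label{sec:tech}

\subsection*{Bounds and compactness}
The first lemma adapts estimates of \cite{LPS14,GPS}.

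\begin{lemma}\label{bounds}
Suppose that $[0,T]$ is the union of $n$ consecutive intervals, on each of which $W$ stays within $\tau$ of its value at the left endpoint. Then every kinetic pair satisfies
\[
\sup_{t\le T}\,[f_t]+m([0,T])\le C(A,n,[f^0]).
\]
Moreover $\sup_{t\le T}\int_{|x|>M}|f_t-f_\circ|\,dz\to0$ as $M\to\infty$, at a rate depending only on $A$, $n$ and $f^0$.
\end{lemma}

\begin{proof}
By induction it suffices to consider one interval, with left endpoint $s$. The function $g_t=f_t\circ\Phi_{W(t)-W(s)}-f_\circ$ is integrable and has the sign of $\xi$. Write $(X,\Xi)=\Phi_{W(s)-W(r)}(z)$. Then \eqref{kin} gives
\[
\int(g_t-g_s)\rho\,dz=-\int_{(s,t]\times\R^d}\p_\xi[\rho(X,\Xi)]\,dm,
\]
and a cutoff extends this to $\rho\in C^1_b$. Take $\rho=\theta(\xi)\psi(x)$ with $\theta$ nondecreasing, $\theta(0)=0$ and $\psi\ge0$. Since $\p_\xi\Xi\ge1/2$ and $|\p_\xi X|\le1$,
\[
\int|g_t||\theta|\psi+\frac12\int_{(s,t]\times\R^d}\theta'(\Xi)\psi(X)\,dm\le\int|g_s||\theta|\psi+\|\theta\|_\infty\|\nabla\psi\|_\infty\,m((s,t]).
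\]
First let $\psi=1$. A function $\theta$ that vanishes exactly for $|\xi|\le[f_s]$ shows that $g_t=0$ for $|\xi|>[f_s]$. Letting $\theta\to\operatorname{sgn}$ gives $\|g_t\|_1\le[f_s]$, and letting $\theta\to\xi$ gives $m((s,t])\le2[f_s]^2$. Next let $\theta\to\operatorname{sgn}$, with $\psi$ passing from $0$ to $1$ on $\{M\le|x|\le2M\}$. This gives $\int_{|x|>2M}|g_t|\le\int_{|x|>M}|g_s|+C/M$. These estimates pass to
\[
f_t-f_\circ=g_t\circ\Phi_{W(s)-W(t)}+(f_\circ\circ\Phi_{W(s)-W(t)}-f_\circ),
\]
because the last term is supported in a fixed strip and, by \eqref{half}, stays in a compact subset of $L^1$.
\end{proof}

\begin{lemma}\label{compact}
Let $W^n\to W$ locally uniformly, and let $(f^n,m^n)$ be kinetic pairs for $W^n$ with a common datum. There are a subsequence and a kinetic pair $(f,m)$ for $W$, with the same datum, such that $f^n_{t_n}-f_t\rightharpoonup0$ weakly in $L^1$ whenever $t_n\to t$ and $m(\{t\})=0$.
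\end{lemma}

\begin{proof}
Lemma \ref{bounds} applies uniformly in $n$. Let $m$ be a vague limit of the $m^n$. For $t_n$ and $t$ as stated, the right side of \eqref{kin} converges. Thus $f^n_{t_n}$ converges weak-$\star$ to a function $f_t$ satisfying \eqref{kin}, and tightness gives weak convergence in $L^1$. At the countably many remaining times define $f_t$ as the right limit.
\end{proof}

\subsection*{An approximation scheme}
We use Brenier's transport-collapse scheme \cite{Br84}, studied for rough fluxes in \cite{GPS}, in its rearrangement form (compare \cite{Br09}). For $f\in\mathcal X$ let $f^*(x,\cdot)$ be the nonincreasing rearrangement of $f(x,\cdot)$, performed on an interval outside which $f=f_\circ$. Then
\begin{equation}\label{rearr}
\D(f^*)=\D(f),\qquad\|(f^*-g^*)^+\|_1\le\|(f-g)^+\|_1,
\end{equation}
and $f^*-f=\p_\xi\mu$, where $\mu=\int_{-\infty}^\xi(f^*-f)$ is nonnegative and integrable. Starting from a monotone $f^0$, let $f^n$ be transported by the flow between the times $k/n$ and rearranged at these times. With the measures $\mu$ placed at the times $k/n$, this is a kinetic pair.

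\begin{lemma}\label{exist}
For every continuous $W$ and every monotone $f^0\in\mathcal X$ there is a generalized solution with $\D(f_t)\ge\D(f^0)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{compact} to the scheme. The choice $t_n=\lfloor nt\rfloor/n$ shows that the limit is monotone. We have $\D(f^n_t)=\D(f^0)$. Since $\D$ is concave and Lipschitz in $L^1$, it is weakly upper semicontinuous. This gives the inequality when $m(\{t\})=0$, and then at all times by right continuity.
\end{proof}

\subsection*{Doubling the variables}
For a generalized solution put
\[
\Gamma_t(K)=\iint f_t(z)\,(1-f_t(z'))\,K(z,z')\,dz\,dz'.
\]

\begin{lemma}\label{double}
Let $0\le K\in C^1_c(\R^{2d})$ and $K_r(z,z')=K(\Phi_{-W(r)}z,\Phi_{-W(r)}z')$. Suppose that, for $r\in[s,t]$, the integral of $|(\p_\xi+\p_{\xi'})K_r|$ in either one of the variables $z,z'$ is everywhere at most $c$. Then $\Gamma_t(K_t)-\Gamma_s(K_s)\le2c\,m((s,t])$.
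\end{lemma}

\begin{proof}
For a tensor product $K$, \eqref{kin} and the product rule for functions of bounded variation give
\begin{align*}
\Gamma_t(K_t)-\Gamma_s(K_s)={}&-\int_{(s,t]\times\R^d}\Big(\int\p_\xi K_r\,(1-f_r(z'))\,dz'\Big)dm(r,z)\\
&+\int_{(s,t]\times\R^d}\Big(\int\p_{\xi'}K_r\,f_{r-}(z)\,dz\Big)dm(r,z').
\end{align*}
By density this holds for all $K\in C_c^1$. Monotonicity gives $\int\p_{\xi'}K_r(1-f_r(z'))\,dz'\le0\le\int\p_\xi K_r\,f_{r-}(z)\,dz$. Hence the right side does not decrease when both derivatives are replaced by $\p_\xi+\p_{\xi'}$.
\end{proof}

Fix an even mollifier $\varrho\ge0$ supported in the unit ball of $\R^d$. For a diffeomorphism $\Theta$ let
\[
K_\Theta(z,z')=\varrho_\e(\Theta z-\Theta z').
\]
The DiPerna--Lions argument \cite{DL} would bound the next commutator by $\|D^2R\|_\infty$. As in Kruzhkov's method \cite{Kr}, monotonicity saves a derivative.

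\begin{lemma}\label{comm}
Let $\Theta$ be a $C^2$ diffeomorphism of $\R^d$ with $D\Theta$, $D\Theta^{-1}$ and $D^2\Theta$ bounded by $L$. Let $f$ and $1-g$ be monotone with values in $[0,1]$, and let $\phi\in C^1_c$, $R\in C^2_c$ and $\e\le1$. Then
\[
\Big|\iint f(z)g(z')\phi(z)\,\big(V_R(z)\cdot\nabla_z+V_R(z')\cdot\nabla_{z'}\big)K_\Theta\,dz\,dz'\Big|\le C(L,\phi)\,\|DR\|_\infty .
\]
\end{lemma}

\begin{proof}
Normalize $\|DR\|_\infty=1$. Put $z'=z+w$, $w=(w_x,w_\xi)$ and $k(z,w)=K_\Theta(z,z+w)$. Then $k=0$ for $|w|>L\e$, and
\[
|k|+|\nabla_zk|\le C\e^{-d},\qquad|\nabla_wk|+|\nabla_z\nabla_wk|\le C\e^{-d-1}.
\]
With $c=\dv_xR$, the function $f(z)g(z+w)\phi(z)$ is to be integrated against
\[
V_R(z)\cdot\nabla_zk+\p_\xi[R(z+w)-R(z)]\cdot\nabla_{w_x}k-[c(z+w)-c(z)]\,\p_{w_\xi}k .
\]
The first term contributes at most $C$.

In the second term we integrate by parts in $\xi$, with $x$ and $w$ fixed. The bracket is $O(\e)$, and $f(z)g(z+w)\phi\nabla_{w_x}k$ has total variation $O(\e^{-d-1})$ in $\xi$. The contribution is again at most $C$.

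In the third term we replace $g(z+w)$ by $g(x+w_x,\xi)$. The difference has norm at most $|w_\xi|\le L\e$ in $L^1(d\xi)$, so the error is at most $C$. After an integration by parts in $w_\xi$, what remains is
\[
\iint f(z)\,g(x+w_x,\xi)\,\phi(z)\,k(z,w)\,\p_\xi c(z+w)\,dz\,dw .
\]
A last integration by parts in $\xi$ bounds this by $C\|c\|_\infty$.
\end{proof}

\subsection*{The heights of a walk}
Let $w_0,\dots,w_q$ satisfy $|w_{k+1}-w_k|=\eta$, and let $w_*=\min_kw_k$. For an index $k$ and a level $y\in\{w_*+\eta,w_*+2\eta,\dots,w_k\}$, let $I(k,y)$ be the largest interval of indices containing $k$ on which $w\ge y$, and set
\[
h(k,y)=\eta-y+\max_{I(k,y)}w .
\]
If $k,k'$ are neighbors and $w_{k'}=w_k+\eta$, the \emph{height} of the step between them is $h(k',w_{k'})$.

\begin{lemma}\label{walk}
{\rm(a)} The map $y\mapsto h(k,y)$ is strictly decreasing. Its values are positive multiples of $\eta$ not exceeding $\max w-\min w$.

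{\rm(b)} If $k,k'$ are neighbors and $w_{k'}=w_k+\eta$, then $h(k,y)=h(k',y)$ for $y\le w_k$.

{\rm(c)} If $n$ steps have height $h$, there are $n$ index intervals $[i,j]$ with disjoint interiors such that $|w_j-w_i|=h$.
\end{lemma}

\begin{proof}
Part (a) holds because $I(k,y)$ shrinks as $y$ grows, and (b) because $I(k,y)=I(k',y)$.

A step of height $h$ enters or leaves the interval $I=I(k',w_{k'})$. Attach to the step the index interval joining its lower end $k$ to the first maximum point of $w$ on $I$. Across it $w$ changes by $h$. Two intervals of the form $I(k',w_{k'})$ are either nested or separated by at least one index, and by (a) distinct nested ones have different heights. The steps entering and leaving the same $I$ receive intervals on opposite sides of the maximum point. This proves (c).
\end{proof}

\section{The existence, uniqueness and stability of pathwise solutions}\label{sec:wp}

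\subsection*{The results}
Let $\nu_T(h)$ be one plus the largest number of intervals $[s,t]\subset[0,T]$ with disjoint interiors and $|W(t)-W(s)|\ge h$. For a ball $B\subset\R^d$ let $\omega_B$ be the modulus of continuity of $D^2A$ on $B$.

\begin{theorem}\label{main}
Assume \eqref{H} and that, for every $T>0$ and every ball $B$,
\begin{equation}\label{crit}
\int_0^1\sqrt{\nu_T(h)}\;\omega_B\Big(\frac1{\sqrt{\nu_T(h)}}\Big)\,dh<\infty .
\end{equation}
Then \eqref{scl} is well posed. This applies in each of the following cases:
\begin{enumerate}
\item[(a)] $W$ is continuous and $A\in C^{2,1}_{\rm loc}$;
\item[(b)] $W$ has locally finite $p$-variation, $p\ge2$, and $A\in C^{2,\beta}_{\rm loc}$ with $\beta>1-2/p$;
\item[(c)] $W$ has locally finite $p$-variation for some $p<2$.
\end{enumerate}
\end{theorem}

In case (a) the integrand is bounded. Cases (b) and (c) follow from $\nu_T(h)\le Ch^{-p}$. For $W\in C^{0,\alpha}$ with $0<\alpha\le1/2$ we can take $p=1/\alpha$, and then even $\omega_B(\ell)\le C\ell^{1-2\alpha}|\log\ell|^{-2}$ for small $\ell$ is sufficient.

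\begin{theorem}\label{brown}
Assume only \eqref{H}. Then \eqref{scl} is well posed for almost every path $W$ with respect to Wiener measure.
\end{theorem}

\subsection*{A reduction}
Both theorems are proved by means of the following lemma.

\begin{lemma}\label{rigid}
Suppose there are times $T_j\to\infty$ such that every generalized solution with $\D(f^0)=0$ satisfies $\D(f_{T_j})=0$ for all $j$. Then \eqref{scl} is well posed.
\end{lemma}

\begin{proof}
Generalized solutions exist by Lemma \ref{exist}. Let $f$ be one with $\D(f^0)=0$. If $\D(f_t)>0$ or $\D(f_{t-})>0$ for some $t$, we continue from that state by Lemma \ref{exist} and contradict the hypothesis. So $f_t$ and $f_{t-}$ are indicators of subgraphs. The average of two generalized solutions with the same datum is again a generalized solution, hence an indicator. This gives uniqueness.

Testing $f_t-f_{t-}=\p_\xi m(\{t\}\times\cdot)$ with functions of $x$ shows that the two subgraphs coincide. The finite measure $m(\{t\}\times\cdot)$ then has zero $\xi$-derivative, so it vanishes. Indicators that converge weakly in $L^1$ to an indicator converge strongly. Therefore Lemma \ref{bounds} gives $u\in C([0,\infty);L^1)$, and Lemma \ref{compact} together with uniqueness gives (iii) of Definition \ref{wp}. For the same reason the scheme of Section \ref{sec:tech} converges in $L^1$ at every time, and (ii) follows from \eqref{rearr}.
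\end{proof}

\subsection*{The proof of Theorem \ref{main}}
We show that $\D(f_T)\le\D(f^0)$ for every generalized solution and every $T$.

\smallskip\noindent\emph{The localization.}
Fix $\phi\in C^1_c$ with $0\le\phi\le1$, and let $\lambda=\sup_{t\le T}\|\nabla\phi_t\|_\infty$. Constants may depend on $\phi$, $A$, $W$ and $T$. For small $\e$ all the kernels below are supported, in each variable, in a fixed ball containing a unit neighborhood of the supports of the $\phi_t$. In constructing them we may therefore multiply $A$ by a smooth cutoff equal to $1$ on that ball. So we take $A$ compactly supported. The global modulus $\omega$ of $D^2A$ is then at most $C(\omega_B(\ell)+\ell)$ for some ball $B$, and it still satisfies \eqref{crit}.

Put $\ell(h)=\nu_T(h)^{-1/2}$ and $G(h)=\omega(\ell(h))/\ell(h)$. As $\omega$ is subadditive, $G(h')\le2G(h)$ for $h\le h'$. Fix $H\le1$ so small that $\Lambda=\int_0^HG\,dh\le1$. For every $\eta>0$,
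\begin{equation}\label{riemann}
\sum_{1\le j\le H/\eta}\eta\,G(j\eta)\le2\Lambda .
\end{equation}

Let $0<\eta<\e^2$. Define $A^h=A*\varrho_{\ell(h)}$ for $h\ge\e^2$ and $A^h=A$ for $h<\e^2$, and let $\Phi^h$ be the flow of $V_{A^h}$. We have $\|A^h\|_{C^2}\le C$. For $h\ge\e^2$, since $\varrho$ is even,
\begin{equation}\label{moll}
\|D^3A^h\|_\infty\le CG(h),\qquad\|D(A^h-A)\|_\infty\le C\ell(h)\,\omega(\ell(h))=C\,\frac{G(h)}{\nu_T(h)} .
\end{equation}

\smallskip\noindent\emph{The kernels.}
Cut $[0,T]$ into finitely many intervals, independent of $\e$ and $\eta$, on which the oscillation of $W$ is at most $H$. On such an interval $[s,t]$ let $t_0=s$, and let $t_{k+1}$ be the first time after $t_k$ at which $|W-W(t_k)|=\eta$. Let $t_q$ be the last of these times in $[s,t]$, and reset $t_{q+1}=t$. For the walk $w_k=W(t_k)$, $0\le k\le q$, define
\[
\Theta_k=\Phi_{-\eta}^{h(k,w_*+\eta)}\circ\Phi_{-\eta}^{h(k,w_*+2\eta)}\circ\dots\circ\Phi_{-\eta}^{h(k,w_k)},
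\]
an empty composition being the identity. For $r\in[t_k,t_{k+1}]$ we use the kernel
\[
\phi_r(z)\,K_\Theta(z,z')\qquad\text{with}\quad\Theta=\Theta_k\circ\Phi_{w_k-W(r)} .
\]
On this time interval it has the form required in Lemma \ref{double}.

The map $\Theta_k$ has at most $1/\eta$ factors, so $\Theta$ is volume preserving and uniformly bi-Lipschitz. By Lemma \ref{walk}(a) the heights in $\Theta_k$ are distinct and decrease from left to right. A factor with $h\ge\e^2$ has second derivatives bounded by $C\eta G(h)$. By the chain rule and \eqref{riemann}, the composition of all such factors has second derivatives bounded by $C\Lambda$. The remaining factors of $\Theta$ combine into $\Phi_\sigma$ with $|\sigma|\le2\e^2$. Hence
\[
|D\Theta(z)-D\Theta(z')|\le C(\Lambda|z-z'|+\e^2),
\]
and so
\[
|(\p_\xi+\p_{\xi'})(\phi_rK_\Theta)|\le\lambda K_\Theta+C(\Lambda+\e)\,\e^{-d}\,\ind{|z-z'|\le C\e}.
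\]
The kernel $K_\Theta$ has integral $1$ in each variable. By Lemma \ref{double}, the increments of $\Gamma$ over all the intervals $(t_k,t_{k+1}]$ of all the walks add up to at most
\begin{equation}\label{err1}
\big(2\lambda+C(\Lambda+\e)\big)\,m([0,T]).
\end{equation}

\smallskip\noindent\emph{The cost of changing kernels.}
Let $k<q$, let $\sigma=w_k-w_{k+1}$, and let $h$ be the height of the step from $k$ to $k+1$. Whether the step goes up or down, Lemma \ref{walk}(b) gives
\[
\Theta_{k+1}=\Theta_k\circ\Phi^h_\sigma .
\]
At time $t_{k+1}$ we thus replace $\Theta_k\circ\Phi_\sigma$ by $\Theta_k\circ\Phi^h_\sigma$. Nothing changes if $h<\e^2$. If $h\ge\e^2$, every factor of $\Theta_k$ has height at least $h$, so $\Theta_k$ is smooth and $\|D^2\Theta_k\|_\infty\le C$. With $R=A^h-A$, Taylor's formula gives
\[
K_{\Theta_k\circ\Phi^h_\sigma}-K_{\Theta_k\circ\Phi_\sigma}=\sigma\big(V_R(z)\cdot\nabla_z+V_R(z')\cdot\nabla_{z'}\big)K_{\Theta_k}+O_\e(\eta^2)\,\ind{|z-z'|\le C\e}.
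\]
By Lemma \ref{comm} and \eqref{moll}, $\Gamma_{t_{k+1}}$ changes by at most $C\eta G(h)/\nu_T(h)+C_\e\eta^2$.

By Lemma \ref{walk}(c), all the walks together have at most $\nu_T(h)$ steps of height $h$. In particular they have at most $\nu_T(\e^2)/\eta$ steps of height at least $\e^2$. In view of \eqref{riemann}, the total cost is at most
\begin{equation}\label{err2}
C\Lambda+C_\e\,\nu_T(\e^2)\,\eta .
\end{equation}

\smallskip\noindent\emph{The conclusion.}
At each of the finitely many partition points $t$,
\[
\Big|\Gamma_t(\phi_tK_\Theta)-\int f_t(1-f_t)\phi_t\Big|\le C\sup_{|w|\le C\e}\int\phi_t(z)\,|f_t(z+w)-f_t(z)|\,dz,
\]
uniformly over the maps $\Theta$ that occur. Add \eqref{err1} and \eqref{err2}, and let first $\eta\to0$, then $\e\to0$ and then $H\to0$. Since $\Lambda\to0$ by \eqref{crit},
\[
\int f_T(1-f_T)\,\phi_T\,dz\le\D(f^0)+2\lambda\,m([0,T]).
\]
Finally take $\phi(0)=1$, replace $\phi$ by $\phi(\cdot/M)$ and let $M\to\infty$, so that $\lambda\to0$. Lemma \ref{rigid} completes the proof. \qed

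\smallskip
If $DV$ is locally Lipschitz, the same proof works for every continuous path with $A^h=A$ for all $h$. It then reduces to the argument of \cite{LPS14}.

\section{Brownian paths}\label{sec:bm}

For Brownian motion \eqref{crit} amounts to a Dini condition on $D^2A$. To remove it we use that the increments of the path are centered.

\subsection*{A second order estimate}
Let $\mathcal G_\e\ge0$ be the kernel of $(1-\e^2\Delta)^{-1}$ on $\R^d$.

\begin{lemma}\label{second}
Let $A\in C^2_c$, and let $\omega$ be the modulus of continuity of $D^2A$. Let $0\le F\le1$, and suppose that $\|F\|_1$ and the total mass of the measure $|\p_\xi F|$ are at most $L$. For $\e\le1$ put $\psi=\mathcal G_\e*F$ and $J(s)=\|\nabla(\psi\circ\Phi_{-s})\|_2^2$. Then, for $\eta,\ell\in(0,1]$,
\[
\e^2\,|J(\eta)+J(-\eta)-2J(0)|\le\eta^2\big(C_\ell\,\e^2\|\nabla\psi\|_2^2+C\omega(\ell)+C_\e\,\omega(\eta)\big).
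\]
The constants depend only on $A$, $L$ and the indicated parameters.
\end{lemma}

\begin{proof}
We have $\psi\in C^1\cap H^2$ and $\|\psi\|_{H^2}\le C_\e$. Since $\|\nabla\mathcal G_\e\|_1\le C/\e$,
\begin{equation}\label{psi1}
\|\nabla\psi\|_\infty+\|\nabla\psi\|_2+\|\nabla\p_\xi\psi\|_1\le C/\e .
\end{equation}
We also have
\begin{equation}\label{psi2}
\int|\p_\xi\psi|\,|D^2\psi|\,dz\le L\,\big\|\mathcal G_\e*|D^2\psi|\big\|_\infty\le C/\e^2 .
\end{equation}
To see the last inequality, rescale to $\e=1$. Then $|\psi|,|\Delta\psi|\le1$, so $D^2\psi$ is bounded in $L^p$ of every unit ball for each $p<\infty$. On the other hand $\mathcal G_1$ decays exponentially and belongs to $L^{p'}$ for large $p$.

Write $\psi_i=\p_i\psi$ and sum over repeated indices. Differentiate $J(s)=\int|(D\Phi_s)^{-T}\nabla\psi|^2$ and use $D\Phi_s=I+O(s)$. This gives
\[
J'(s)=-2I(s)+O(|s|\,\|\nabla\psi\|_2^2),\qquad I(s)=\int\p_iV_j\;(\psi_i\psi_j)\circ\Phi_{-s}\,dz .
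\]
Since $\psi_i\psi_j\in W^{1,1}$, we have $I'(s)=-\int(\p_iV_j\circ\Phi_s)\,V\cdot\nabla(\psi_i\psi_j)$, and hence $|I'(s)-I'(0)|\le C_\e\omega(\eta)$ for $|s|\le\eta$. As $J(\eta)+J(-\eta)-2J(0)=\int_0^\eta(J'(s)-J'(-s))\,ds$, it remains to bound
\[
-I'(0)=\int\p_iV_j\,\p_l(V_l\psi_i\psi_j)\,dz .
\]
In the factor $\p_iV_j$ split $A=A*\varrho_\ell+R$, where $\|D^2R\|_\infty\le\omega(\ell)$. After an integration by parts the smooth part contributes at most $C_\ell\|\nabla\psi\|_2^2$. For $R$ and $j\le N$ we exchange two derivatives:
\[
\int\p_\xi\p_iR_j\;\p_l(V_l\psi_i\psi_j)=\int\p_l\p_iR_j\;\p_\xi(V_l\psi_i\psi_j).
\]
By \eqref{psi1} this is bounded by $C\omega(\ell)\e^{-2}$. For $j=d$ the term is $-\int\p_i\dv_xR\;V\cdot\nabla(\psi_i\,\p_\xi\psi)$, which obeys the same bound by \eqref{psi1} and \eqref{psi2}.
\end{proof}

\subsection*{The proof of Theorem \ref{brown}}
Let $\sigma_1<\sigma_2<\dots$ be the successive times at which the Brownian motion $W$ has moved by $\tau$. Almost surely they are finite and tend to infinity. We verify the hypothesis of Lemma \ref{rigid} with $T_j=\sigma_j$. Fix $j$ and write $\sigma=\sigma_j$. Then $|W|\le j\tau$ on $[0,\sigma]$ and $\E\sigma<\infty$.

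\smallskip\noindent\emph{An inequality in the mean.}
Let $(f,m)$ be a generalized solution that depends measurably on $W$, with $[f^0]$ bounded by a constant. Neither $f$ nor $f^0$ is assumed to be adapted. We claim that
\begin{equation}\label{mean}
\E\,\D(f_\sigma)\le\D(\E f^0).
\end{equation}
By Lemma \ref{bounds}, $m([0,\sigma])$ and $\sup_{t\le\sigma}[f_t]$ are bounded by a deterministic constant $C_0$. Fix $\phi\in C^1_c$ with $0\le\phi\le1$, and put $\lambda=\sup_{|s|\le j\tau}\|\nabla(\phi\circ\Phi_s)\|_\infty$. Every test function below contains the factor $\phi_r$, so, as before, we may take $A$ compactly supported.

Let $\eta=\tau/n$. Let $t_0=0-$, and let $t_1,t_2,\dots$ be the successive times at which $W$ has moved by $\eta$, stopped at $\sigma$, which is one of them. Denote by $(\mathcal F_t)$ the Brownian filtration. On $\{t_k<\sigma\}$, conditionally on $\mathcal F_{t_k}$, the increment $\Delta_k=W(t_{k+1})-W(t_k)$ equals $\pm\eta$ with probability $1/2$ each. Also $\eta^2\sum_k\mathbb P(t_k<\sigma)=\E\sigma$. Set
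\[
F_k=\phi_{t_k}\,\E[f_{t_k}\mid\mathcal F_{t_k}],\qquad Q(F)=\int F\,\mathcal G_\e*F=\max_{\psi\in H^1}\int\big(2F\psi-\psi^2-\e^2|\nabla\psi|^2\big).
\]
Conditional expectation preserves monotonicity. So $F_k$ satisfies the hypotheses of Lemma \ref{second} with a deterministic $L$, and $\p_\xi F_k\le\lambda$. The maximizer $\psi=\mathcal G_\e*F_k$ therefore has $0\le\psi\le1$ and $\p_\xi\psi\le\lambda$.

For $r\in[t_k,t_{k+1}]$, the $\xi$-derivative of the test function $\phi_r\cdot(\psi\circ\Phi_{W(t_k)-W(r)})$ is at most $2\lambda+C\eta/\e$. With $\psi'=\psi\circ\Phi_{-\Delta_k}$, \eqref{kin} gives, path by path,
\[
\int\phi_{t_{k+1}}f_{t_{k+1}}\psi'\ge\int\phi_{t_k}f_{t_k}\psi-(2\lambda+C\eta/\e)\,m((t_k,t_{k+1}]).
\]
Here $\psi$ is $\mathcal F_{t_k}$-measurable, $\psi'$ is $\mathcal F_{t_{k+1}}$-measurable, and $\|\psi'\|_2=\|\psi\|_2$. Take expectations, use $\psi'$ as a competitor in $Q(F_{k+1})$, and apply Lemma \ref{second}. We obtain
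\begin{multline*}
\E Q(F_{k+1})\ge\E Q(F_k)-(4\lambda+C\eta/\e)\,\E\,m((t_k,t_{k+1}])\\
-\eta^2\,\E\Big[\ind{t_k<\sigma}\big(C_\ell\,\e^2\|\nabla\mathcal G_\e*F_k\|_2^2+C\omega(\ell)+C_\e\omega(\eta)\big)\Big].
\end{multline*}
By Plancherel's theorem, $Q(F)\le\|F\|_2^2$ and $Q(F)\to\|F\|_2^2$ as $\e\to0$. Moreover the sum of $\e^2\|\nabla\mathcal G_\e*F\|_2^2$ over all dyadic $\e$ is at most $C\|F\|_2^2$. Sum the inequality over $k$ and average it over $\e=2^{-i}$, $i_0<i\le2i_0$. The terms with $C_\ell$ then contribute $O(C_\ell/i_0)$, uniformly in $\eta$. Let $\eta\to0$, then $i_0\to\infty$, and then $\ell\to0$. With $\tilde f=\E[f_\sigma\mid\mathcal F_\sigma]$ we find
\[
\E\int\phi_\sigma^2\,\tilde f^2\ge\int\phi^2(\E f^0)^2-4\lambda C_0 .
\]
On the other hand, \eqref{kin} with $\rho=\phi^2$ gives $\E\int\phi_\sigma^2\tilde f\le\int\phi^2\,\E f^0+2\lambda C_0$. Subtracting, and letting $\phi\to1$ as in Section \ref{sec:wp}, we get $\E\D(\tilde f)\le\D(\E f^0)$. Jensen's inequality yields \eqref{mean}.

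\smallskip\noindent\emph{The selection of solutions.}
A generalized solution with datum $\ind{\xi<u^0}$ is determined, through \eqref{kin}, by the triple $(W,u^0,m)$. Such triples lie in the Polish space $C([0,\infty))\times L^1\times\mathcal M^+$, where $\mathcal M^+$ denotes the nonnegative Radon measures with the vague topology. Those that define generalized solutions form a Borel set, since the conditions can be checked at rational times on countably many test functions. On this set $\D(f_\sigma)$ is a Borel function. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, the projection of a Borel set of triples onto the first factor is universally measurable and admits a universally measurable section.

Suppose that, with positive probability, there is a generalized solution with $\D(f^0)=0<\D(f_\sigma)$. Since $L^1$ is separable, there are $c,M>0$ and $\bar u\in L^1\cap L^\infty$ such that the event $\Omega'$ that some generalized solution satisfies
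\[
\|u^0\|_\infty\le M,\qquad\|u^0-\bar u\|_1\le c/2,\qquad\D(f_\sigma)\ge c
\]
has positive probability. Select such a solution measurably on $\Omega'$. Off $\Omega'$ select a generalized solution with datum $\ind{\xi<\bar u}$, which exists by Lemma \ref{exist}. Then \eqref{mean} gives
\[
c\,\mathbb P(\Omega')\le\D(\E f^0)\le\|\E f^0-\ind{\xi<\bar u}\|_1\le\tfrac c2\,\mathbb P(\Omega'),
\]
a contradiction. As $j$ was arbitrary, Lemma \ref{rigid} applies to almost every path. \qed

\section{The failure of uniqueness below the threshold}\label{sec:cex}

\subsection*{The result}
Here $C^{0,0}$ stands for the continuous functions.

\begin{theorem}\label{counter}
Let $N\ge3$ and $0\le\alpha<1/2$. There are a path $W\in C^{0,\alpha}([0,\infty))$, a flux $A\in C^2_b(\R^d;\R^N)$ with $A(\cdot,0)=0$ and
\begin{equation}\label{modulus}
|D^2A(z)-D^2A(z')|\le C\,\ell^{1-2\alpha}|\log\ell|^{43}\qquad\text{for }|z-z'|\le\ell\le1/2,
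\end{equation}
and a bounded, compactly supported $u^0$, such that \eqref{scl} has two different pathwise entropy solutions in $C([0,\infty);L^1)$.
\end{theorem}

We use the classical theory for smooth fluxes freely \cite{Kr,Pe}. For a piecewise monotone Lipschitz path, the entropy solution is obtained by a change of time on each monotone piece. In this section $k\ge k_0$ with $k_0$ large, the constants $C$ do not depend on $k_0$, and
\[
r_k=2^{-k/2},\qquad\delta_k=k^{-30}r_k^{2\alpha},\qquad\kappa_k=k^{35}r_k^{1-2\alpha},\qquad B_k(u)=\kappa_kr_k\sin(u/r_k).
\]

\subsection*{Two lemmas on homogeneous laws}
The first says that a small oscillation of the path has a small effect. The second says that many of them, combined with the flux $B_k$, flatten the solution.

\begin{lemma}\label{small}
Let $v$, with $|v|\le1$, be an entropy solution of $v_t+\dot w\,\dv F(v)=0$ on $\T^2$, where $F$ is smooth and $w$ is Lipschitz and piecewise monotone. If $|w-w(s)|\le\delta$ on $[s,t]$, then
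\[
\|v(t)-v(s)\|_1\le C\delta\,\|F'\|_{C^1([-1,1])}\TV(v(s)).
\]
\end{lemma}

\begin{proof}
Let $\bar v$ be the mollification of $v(s)$ at scale $C_1\delta\|F'\|_{C^1}$. If $C_1$ is large, the equation $U_\theta+\dv F(U)=0$ with $U(0)=\bar v$ has a classical solution for $|\theta|\le\delta$. Then $U(w(\cdot)-w(s))$ is an entropy solution, and $\|U(\theta)-\bar v\|_1\le\delta\|F'\|_\infty\TV(\bar v)$. The $L^1$-contraction concludes the proof.
\end{proof}

\begin{lemma}\label{relax}
Let $v$ be an entropy solution of $v_t\pm B_k(v)_X=0$ on $\T\times[0,\delta_k]$ with $|v|\le1$ and $\TV(v(0))\le1$. Let $\bar v$ be its mean and $E(t)=\int(v(t)-\bar v)^2dX$. If $E(0)\ge k^{-8}$, then $E(0)-E(\delta_k)\ge r_k^2$.
\end{lemma}

\begin{proof}
We drop the index $k$ from $r,\delta,\kappa$, and note that $\kappa\delta=k^5r$. The kinetic measure of $v$ has mass $\mu=(E(0)-E(\delta))/2$. The entropy $S(v)=r^2\sin(v/r)$ satisfies $|S''|\le1$, and its flux is
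\[
q(v)=\tfrac12\kappa r\,v+\tfrac14\kappa r^2\sin(2v/r).
\]
Thus $S(v)_t\pm q(v)_X$ is a measure of total mass at most $\mu$. Let $e=\sqrt{E(0)}$, and test with the periodic function $\psi(X)=\int_0^X(v(0)-\bar v)$, for which $\|\psi\|_\infty\le\|\psi'\|_1\le e$. We get
\[
\int_0^\delta\!\!\int q(v)\,\psi'\,dX\,dt\le e\,(\mu+2r^2).
\]
Since $\|v(t)-v(0)\|_2^2\le2\|v(t)-v(0)\|_1\le2\kappa\delta$, we have $\int v(t)\psi'\ge e^2-e\sqrt{2\kappa\delta}$. Therefore
\[
2\mu\ge r^2\Big(k^5\big(e-\sqrt{2k^5r}-r/2\big)-4\Big),
\]
and this is at least $r^2$ when $e\ge k^{-4}$ and $k_0$ is large.
\end{proof}

\subsection*{The proof of Theorem \ref{counter}}
We work with $(y,x)\in(-6,6)\times\T^2$, where $\T=\R/\mathbb Z$, and with compactly supported fluxes and solutions. In cylindrical coordinates $(s,\vartheta,h)$ of $\R^3$, the formulas
\[
\vartheta=2\pi x_2,\qquad(\pi s^2-3,\;h)=\sqrt{(y+7)/\pi}\;(\cos2\pi x_1,\sin2\pi x_1)
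\]
define a smooth volume preserving embedding of this set into $\R^3$. Pushing forward the vector fields $A(\cdot,u)$ preserves divergences and \eqref{kin}, so the example transfers to $\R^3$. For $N>3$ we let the flux ignore the other variables, and multiply the solutions by the indicator of a cube in those variables.

The first component of the flux will be $u$. The slice starting at $y_0$ is then located at $y=y_0+W(t)$, and $y$ selects the two-dimensional flux that acts on it.

\smallskip\noindent\emph{The profiles.}
Let $p_0=(1,0)$ and $p_{k+1}=p_k+p_k^\perp$, so that $p_k\in\mathbb Z^2$ and $|p_k|=1/r_k$. Put $X_k=p_k^\perp\cdot x$. Let $S_k$ be smooth, odd and $1$-periodic, with $S_k(X)=X$ for $|X|\le\frac12-k^{-2}$ and $\|S_k^{(j)}\|_\infty\le C_jk^{2j}$ for $j\ge0$. Its variation over a period is at most $C$. For $0\le i\le k^2$ set
\[
\varphi_{k,i}=p_k\cdot x+ik^{-2}S_k(X_k),\qquad P_{k,i}=\sin2\pi\varphi_{k,i},\qquad\sigma_{k,i}=r_k^2\big(p_k^\perp-ik^{-2}S_k'(X_k)\,p_k\big).
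\]
Then $\dv\sigma_{k,i}=0$, $\sigma_{k,i}\cdot\nabla\varphi_{k,i}=0$ and $\sigma_{k,i}\cdot\nabla X_k=1$. The area preserving diffeomorphism
\begin{equation}\label{straight}
x\mapsto x+ik^{-2}r_k^2\,S_k(X_k)\,p_k
\end{equation}
of $\T^2$ turns $\sigma_{k,i}$ into the constant field $r_k^2p_k^\perp$. Since $S_k(X)=X$ modulo $1$ outside a set of measure $2k^{-2}$,
\begin{equation}\label{next}
\|P_{k,k^2}-P_{k+1,0}\|_1\le Ck^{-2}.
\end{equation}

\smallskip\noindent\emph{The flux.}
List the pairs $(k,i)$, $k\ge k_0$, $0\le i\le k^2+2$, in lexicographic order. Assign to them consecutive intervals of length $k^{-4}$ filling $[-L,0)$; here $L<1/2$. The mirror images of these intervals, with the same labels, fill $(0,L)$. We call all these intervals \emph{cells}, take them closed on the left and open on the right, and call $k$ the generation of the cell. On a cell of generation $k$ we have $|y|\le2/k$.

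To a cell $J$ with label $(k,i)$ we attach the profile $P_J=P_{k,\min(i,k^2)}$ and the flux
\[
F_J(x,u)=\begin{cases}\sigma_{k,i}(x)\,B_k(u)&\text{if }i\le k^2,\\ (r_k^3u^2,\,0)&\text{if }i=k^2+1,\\ (0,\,r_k^3u^2)&\text{if }i=k^2+2.\end{cases}
\]
Cells of the last two kinds are called Burgers cells. They serve only to provide compactness.

Let $\zeta_J$ be a rescaled copy of a fixed bump function with values in $[0,1]$, supported in the middle half of $J$ and equal to $1$ on its middle quarter. With $\gamma\in C_c^\infty((-5,5)^2)$ equal to $1$ on $[-4,4]^2$, define
\[
A(y,x,u)=\gamma(y,u)\Big(u,\ \sum_J\zeta_J(y)F_J(x,u)\Big).
\]
For $|u|\le5$ and $0\le j\le3$ we have $|D^j(\zeta_JF_J)|\le Ck^8\kappa_kr_k^{2-j}$. The supports are disjoint, so the series converges in $C^2$. The modulus of $D^2A$ is at most $C\ell+C\sup_kk^{43}r_k^{1-2\alpha}\min(1,\ell/r_k)$, which gives \eqref{modulus}.

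Let $A^{n,+}$ be obtained by keeping only the cells of generation at most $n$. Let $A^{n,-}$ be the same, except that the cell $J\subset[-L,0)$ with label $(n+1,0)$ carries the flux $F_J=u\,c_n$, where $c_n\int\zeta_J=r_n^2p_n/2$. Both fluxes are smooth. Since $|c_n|\le Cn^4r_n$, both converge to $A$ in $C^2$.

\smallskip\noindent\emph{The path.}
For $j\ge k_0$ choose pairwise disjoint finite sets $Q_j\subset(0,3)$ such that $\#Q_j\le Cj^4$ and $Q_j$ meets every subinterval of $[0,3]$ of length $j^{-4}/8$. The path $W$ moves from $0$ to $3$ at unit speed, but it stops at each $q\in Q_j$ to perform a \emph{burst} of generation $j$. The burst consists of $2^j$ round trips between $q$ and $q+\delta_j$, each leg being affine and lasting $2^{-j}j^{-6}$. The total duration $T$ is finite, and we set $W=3$ after $T$.

Thus $W=\overline W+Z$, where $\overline W$ is nondecreasing, $1$-Lipschitz and constant during each burst, and $Z$ is a sum of tent functions with disjoint interiors of supports. Since $\delta_j\to0$ and $\delta_j\le(2^{-j}j^{-6})^\alpha$, we have $W\in C^{0,\alpha}$. Let $W^n$ be $\overline W$ plus the tents of generation at most $n$. It is Lipschitz and piecewise monotone, and $W^n\to W$ uniformly.

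\smallskip\noindent\emph{The good slices.}
Let
\[
\mathcal Y=\{y_0\in[-2,-1]:\ |y_0+q|\ge j^{-6}\text{ for all }j\ge k_0\text{ and }q\in Q_j\}.
\]
Its measure is at least $1-C\sum_{j\ge k_0}j^{-2}>0$. For $y_0\in\mathcal Y$ let $v^{n,\pm}(y_0,t)\in L^1(\T^2)$ be the entropy solution of
\begin{equation}\label{slice}
v_t+\dot W^n\sum_J\zeta_J(y_0+W^n)\dv_x\big(F_J(x,v)\big)=0,\qquad v(0)=P_{k_0,0},
\end{equation}
where the sum runs over the cells of $A^{n,\pm}$. It satisfies $|v|\le1$ and depends continuously on $y_0$.

Suppose that $q\in Q_j$ and that $y_0+q$ lies in a cell $J$ of generation $k$. Then $j^{-6}\le2/k$, so $\delta_j\le j^{-30}\le k^{-4}/8$. During this burst the slice therefore meets the support of no bump other than $\zeta_J$. A burst with $y_0+q\notin[-L,L)$ meets none. Consequently, on the time interval $\mathcal T_J=\{t:\ y_0+\overline W(t)\in J\}$, equation \eqref{slice} reads
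\begin{equation}\label{cell}
v_t+\dot w\,\dv_x\big(F_J(x,v)\big)=0,\qquad\dot w=\zeta_J(y_0+W^n)\,\dot W^n .
\end{equation}
This law is homogeneous, after the change of variables \eqref{straight} if $i\le k^2$. For $n\ge k$ let $E^n_J(t)$ be its solution operator from the beginning of $\mathcal T_J$ to time $t$, and let $E^n_J$ be the operator for the whole interval. These are $L^1$-contractions. By the choice of $Q_k$, the interval $\mathcal T_J$ contains a burst of generation $k$ throughout which $\zeta_J=1$. We call it a full burst. Finally, there is exactly one time $t^*=t^*(y_0)$ with $y_0+\overline W(t^*)=0$.

\smallskip\noindent\emph{Mixing and unmixing.}
Let $J$ have label $(k,i)$ with $k\le n$ and $i\le k^2$, and let $0\le i'\le k^2$ with $|i'-i|=1$. We claim that
\begin{equation}\label{step}
\|E^n_J(\pm P_{k,i'})\mp P_{k,i}\|_1\le Ck^{-4}.
\end{equation}
The map $x\mapsto(X,\varphi)=(X_k,\varphi_{k,i})$ preserves the measure of $\T^2$. In these variables \eqref{cell} becomes $v_t+\dot w\,B_k(v)_X=0$, with $\varphi$ as a parameter. The datum is $\pm\sin2\pi(\varphi+(i'-i)k^{-2}S_k(X))$. Its variation in $X$ is at most $1$, and its mean is $\pm\sin2\pi\varphi+O(k^{-4})$ because $S_k$ is odd. The mean is conserved, while the variation and the variance $E\le1$ do not increase. The full burst has $2r_k^{-2}$ legs, so Lemma \ref{relax} forces $E<k^{-8}$ at its end. This proves \eqref{step}.

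Now follow the slice through the cells of generation at most $n$, comparing $v^{n,\pm}$ at the exit of each cell with the profile of that cell. By contraction the errors add. All but a bounded number of cells in each generation are covered by \eqref{step}. For each of the others, the preceding profile is within $Ck^{-2}$ of $P_J$, by \eqref{next} or because the two are equal. Moreover $\pm P_J$ is either stationary for \eqref{cell} or, in a Burgers cell, moves by at most $Cr_k^3\TV(P_J)\le Ck^2r_k^2$, by Lemma \ref{small}. So generation $k$ contributes an error of at most $Ck^{-2}$.

Between the two halves, $A^{n,+}$ leaves the slice unchanged. The flux $A^{n,-}$ translates it by $r_n^2p_n/2$, which changes $P_{n,n^2}$ into $-P_{n,n^2}$. Hence, for $k_0$ large,
\begin{equation}\label{final}
\|v^{n,\pm}(y_0,T)\mp P_{k_0,0}\|_1\le C\sum_{k\ge k_0}k^{-2}\le\frac12<\frac2\pi=\|P_{k_0,0}\|_1 .
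\end{equation}

\smallskip\noindent\emph{Strong convergence.}
Fix a sign and omit it. For each cell $J$ and each $v$ with $|v|\le1$, the sequence $E^n_J(t)v$ converges in $L^1$, uniformly in $t\in\mathcal T_J$. Indeed, by contraction we may assume $v\in BV$. In the variables in which \eqref{cell} is homogeneous, the variation does not increase. Passing from $W^{n-1}$ to $W^n$ inserts at most $Cn^4$ bursts of amplitude $\delta_n$. By Lemma \ref{small} and contraction this changes the solution by at most $C_Jn^4\delta_n\TV(v)$, which is summable in $n$. It follows that $v^n(y_0,t)$ converges locally uniformly on $[0,t^*)$.

Let $t_k=t_k(y_0)$ be the time at which the slice leaves the pair of Burgers cells of generation $k$ in $(0,L)$, so that $t_k\downarrow t^*$. Within these two cells the variations in $x_1$ and in $x_2$ are both nonincreasing. Oleinik's inequality, applied to one leg of the full burst in each cell, bounds each of them by $C/(r_k^3\delta_k)$. Thus, for $n\ge k$, $v^n(y_0,t_k)$ lies in the compact subset $\mathcal K_k=\{|v|\le1,\ \TV(v)\le C/(r_k^3\delta_k)\}$ of $L^1$.

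The points $(\ind{k\le n}v^n(y_0,t_k))_{k\ge k_0}$, indexed by $n$, lie in the compact metric space $\prod_k\mathcal K_k$. We extract a convergent subsequence $n_l(y_0)$ that is measurable in $y_0$. At stage $l$, fix a finite cover by balls of radius $1/l$, retain the indices in the first ball that contains infinitely many of the remaining terms, and let $n_l$ be the least retained index exceeding $n_{l-1}$.

After $t_k$ the slice crosses only finitely many cells. Hence $v^{n_l(y_0)}(y_0,t)$ converges in $L^1(\T^2)$, locally uniformly for $t\ne t^*$. The limit $v(y_0,t)$ is measurable, and it is continuous in $t\ne t^*$.

\smallskip\noindent\emph{The two solutions.}
Extend $v$ by $2$ for $y_0\in[-3,-2)$ and by $0$ for all other $y_0\notin\mathcal Y$. Constants solve \eqref{slice}, because $\dv_xF_J=0$. Set
\[
u(y,x,t)=v(y-W(t),t)(x).
\]
At any given time at most one slice has $t=t^*$. By dominated convergence, $u\in C([0,\infty);L^1)$.

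It remains to check \eqref{kin}. The kinetic measure $m^n_{y_0}$ of \eqref{slice} has mass at most $1$ and is supported in $\{|\xi|\le1\}$; it vanishes for the constant slices. Let $\Phi^n$ be the flow associated with $A^{n,\pm}$, and let $\rho\in C^1_c$. For $y_0\in[-3,-1]$ and $|\xi|\le3$, the function $\rho\circ\Phi^n_{-W^n(t)}(y_0+W^n(t),x,\xi)$ solves the linear transport equation associated with \eqref{slice}. As $\Phi^n\to\Phi$ in $C^1$ and $W^n\to W$, this function and its $\xi$-derivative converge uniformly to $\rho_t(y_0+W(t),x,\xi)$ and its $\xi$-derivative. With $\chi^n=\ind{\xi<v^n}-f_\circ$, the kinetic formulation of \eqref{slice} therefore gives
\[
\Big[\iint\chi^n\,\rho_r(y_0+W(r),x,\xi)\,dx\,d\xi\Big]_{r=0}^{r=t}=-\int_{\{r\le t\}}\p_\xi\rho_r(y_0+W(r),x,\xi)\,dm^n_{y_0}+o(1),
\]
uniformly in $y_0$ and $t$.

Put $n=n_l(y_0)$, with $n_l=l$ off $\mathcal Y$, and integrate in $y_0$. The images of the measures $m^{n_l(y_0)}_{y_0}dy_0$ under $y=y_0+W(r)$ have bounded mass and a common compact support, so a subsequence converges to some $m\ge0$. Since $A(\cdot,0)=0$, the function $f_\circ$ is invariant under the flow. We obtain \eqref{kin} at all times with $m(\{t\})=0$, and then at all times by right continuity.

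The two signs give solutions $u^+$ and $u^-$ with the same datum. By \eqref{final}, $u^+(\cdot,T)\ne u^-(\cdot,T)$. \qed

\smallskip
Both solutions also meet the additional requirements of \cite[Definition 2.1]{LPS14}. The functions $\chi$ and the finite measures $m$ have compact support in $z$, so test functions in $C_b^\infty$ are allowed. Moreover $m$ is supported in $\{|\xi|\le1\}$, while $\|u^\pm(\cdot,t)\|_\infty=2$.

\end{document}
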